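# Inflationary Braneworld Driven by a Bulk Scalar Field at Arbitrary Energy

Claude

*Autonomous unpublished manuscript*

## Abstract

We study inflation on a single Randall–Sundrum brane driven by a bulk scalar field with a general slow-roll potential. Neither low energy nor any symmetry is assumed. We obtain a 4-dimensional effective action and prove that it describes solutions of the full nonlinear 5-dimensional equations. If the initial data are close to a de Sitter brane on a patch a few Hubble radii across, the solution exists throughout the slow-roll epoch. This epoch lasts of order $\epsilon^{-2}$ e-folds, where $\epsilon$ is the slope of the potential. After $N$ e-folds the induced fields obey the effective equations with an error $O(e^{-\gamma N}+\epsilon^3)$, for any fixed $\gamma<1$. The dark radiation and the dark scalar source are attracted to explicit nonzero values, whose coefficients vanish only in the low energy limit.

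## 1. Introduction

A Randall–Sundrum brane [1] of tension $\sigma$, in a bulk with vacuum energy $U$, expands at the rate

$$H^2=\frac{\kappa^4\sigma^2}{36}+\frac{\kappa^2U}{6}.\tag{1}$$

Keep the tension at its tuned value $\sigma=6/(\kappa^2\ell)$ and let $U=-6/(\kappa^2\ell^2)+V(\varphi)$. Then $H^2=\kappa^2V/6$, so a bulk scalar field $\varphi$ can serve as the inflaton [2].

Soda and Kanno [3,4] analysed this scenario by a gradient expansion, assuming $\kappa^2\ell^2V\ll1$ and $R\ell^2\ll1$. With $h_{\mu\nu}$ the induced metric, $\eta$ the induced scalar field and $\eta_\mu=\partial_\mu\eta$, their equations are

$$G_{\mu\nu}=\kappa^2\Big(\eta_\mu\eta_\nu-\tfrac12h_{\mu\nu}\eta^\rho\eta_\rho-\tfrac12Vh_{\mu\nu}\Big)-\frac2\ell\chi_{\mu\nu},\qquad \Box\eta=\frac{V'}2-\frac2\ell\,\mathcal C .\tag{2}$$

They expressed the dark radiation $\chi_{\mu\nu}$ and the dark source $\mathcal C$ through the radion, and found that both disappear when the second brane is removed. They concluded that a slowly rolling bulk field drives inflation. The argument is confined to low energy, and its next order contains an undetermined nonlocal term. Being a formal expansion, it also leaves open whether 5-dimensional solutions approach the ones it describes.

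Other work treats special cases. A test field of small mass $m$ acts on the brane with mass squared $m^2/2$ at low energy [5], and Langlois and Sasaki [6] computed this factor for any $H\ell$. Backreaction has been included to second order in the field amplitude near the top of a quadratic potential [7]. For exponential potentials there are exact solutions [8] and a no-hair theorem for separable metrics with homogeneous branes [9]. We know of no nonlinear result for general potentials and general inhomogeneous data.

We give such a result here. At any energy, slow-roll inflation on a single brane is governed by

$$S=\frac{\ell}{2\kappa^2}\int d^4x\sqrt{-h}\Big[R-\frac{\kappa^2}{2f}\,\eta^\mu\eta_\mu-2\kappa^2V_{\rm eff}\Big],\qquad V_{\rm eff}=\frac V2-\frac{f(2f-1)}{72H^2}V'^2,\tag{3}$$

where $H^2=\kappa^2V(\eta)/6$ and

$$f=\frac{I_4}{I_2},\qquad I_n=\int_0^1\frac{b^n\,db}{\sqrt{b^2/\ell^2+H^2(1-b^2)}} .\tag{4}$$

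The function $f$ is the test field factor of Ref. [6]. What is new is that it controls the backreacted dynamics while $H$ changes by an amount of order one, and that this is proved with an error bound and without symmetry.

The proof borrows several known ideas. We evolve the curvature in an orthonormal frame [10] and work only in the past of one observer [11]. We use the fact that high derivatives are strongly redshifted [12], and we obtain the remaining estimate from a Liouville theorem by compactness [13].

Section 2 sets up the equations. Section 3 derives the effective action and states the theorem. Section 4 shows that the Kaluza–Klein (KK) corrections decay, and Section 5 completes the proof. Section 6 summarizes the result and its limits. Local existence and initial data are treated in the Appendix.

## 2. Model and Basic Equations

We take a $Z_2$ symmetric spacetime with one brane of constant tension and no brane matter, and put $k=1/\ell$. The bulk equations are

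$$R_{AB}=\kappa^2\Big(\partial_A\varphi\,\partial_B\varphi+\tfrac23Ug_{AB}\Big),\qquad \Box_g\varphi=V'(\varphi).\tag{5}$$

Let $e_z$ be the unit normal pointing into the bulk. The junction conditions are

$$K_{\mu\nu}\equiv-g(\nabla_\mu e_z,e_\nu)=k\,h_{\mu\nu},\qquad e_z\varphi=0 .\tag{6}$$

The potential is smooth and satisfies slow-roll conditions on an interval $\mathcal I$:

$$0<V_1\le V\le V_2\ \text{ on }\mathcal I,\qquad |d^jV/d\varphi^j|\le M_j\epsilon^j\quad(j\ge1)\ \text{ within unit distance of }\mathcal I .\tag{7}$$

The standard example is $V=\mathcal V(\epsilon\varphi)$, for which $\mathcal I$ has length proportional to $1/\epsilon$. The constants $V_1,V_2$ are arbitrary, so the bulk may be anti-de Sitter, flat or de Sitter.

All tensor components refer to an orthonormal frame $e_a$, with $g_{ab}={\rm diag}(-1,1,1,1,1)$. The index ranges are

- $a,b,\ldots\in\{0,1,2,3,z\}$ and $I,J,K\in\{1,2,3,z\}$;
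- $\mu,\nu,\rho\in\{0,1,2,3\}$ and $i,j,k,l,m\in\{1,2,3\}$;
- $\alpha,\beta,\lambda\in\{0,z\}$.

Put $p_a=\nabla_a\varphi$ and $p_{ab}=\nabla_a\nabla_b\varphi$, and let $W$ be the Weyl tensor. By Eq. (5),

$$\begin{aligned}R_{abcd}&=W_{abcd}+g_{ac}S_{bd}+g_{bd}S_{ac}-g_{ad}S_{bc}-g_{bc}S_{ad},\\ S_{ab}&=\frac{\kappa^2}3\Big(p_ap_b-\frac18g_{ab}\,p^cp_c\Big)+\frac{\kappa^2}{12}Ug_{ab}.\end{aligned}\tag{8}$$

The Cotton tensor $Y_{bcd}=\nabla_cS_{bd}-\nabla_dS_{bc}$ is traceless and equals

$$Y_{bcd}=\frac{\kappa^2}3(p_{bc}p_d-p_{bd}p_c)+g_{bd}q_c-g_{bc}q_d,\qquad q_c=\frac{\kappa^2}{12}(V'p_c-p^ap_{ac}).\tag{9}$$

With $\sum$ denoting the cyclic sum over $e,a,b$, the Bianchi identity and its trace are

$$\sum\nabla_eW_{abcd}=\sum(g_{ec}Y_{dab}-g_{ed}Y_{cab}),\qquad \nabla^aW_{abcd}=2Y_{bcd}.\tag{10}$$

The scalar field obeys

$$\begin{aligned}&\nabla_ap_b=p_{ab},&&\nabla^ap_a=V',\\ &\nabla_ap_{bc}-\nabla_bp_{ac}=R_{abcd}p^d,&&\nabla^ap_{ab}=R_{ab}p^a+V''p_b .\end{aligned}\tag{11}$$

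Define $\tilde p_{ab}=p_{ab}-k(\delta^z_ap_b+\delta^z_bp_a)$. On the brane, Eq. (6), its tangential derivative and the Codazzi equation give

$$p_z=0,\qquad \tilde p_{\mu z}=0,\qquad W_{z\mu\nu\rho}=0 .\tag{12}$$

The Gauss equation gives the projected equations of Ref. [14], where TF denotes the traceless part:

$$R(h)=12H^2+\kappa^2\eta^\mu\eta_\mu,\qquad R_{\mu\nu}(h)^{\rm TF}=\frac{2\kappa^2}3(\eta_\mu\eta_\nu)^{\rm TF}-W_{z\mu z\nu}.\tag{13}$$

We also have $\Box\eta=h^{\mu\nu}p_{\mu\nu}$. The brane equations therefore close once $W$ and $p_{ab}$ are known.

## 3. Effective Action at Arbitrary Energy

We expand in the slope of the potential and keep $H\ell$ exact. Fix $\varphi_*\in\mathcal I$, and write $H=H(\varphi_*)$ and $V'_*=V'(\varphi_*)$.

**Zeroth order.** The background is

$$\bar g=\frac{-dT^2+dx^idx^i+dz^2}{\Omega^2},\qquad \Omega=-HT+kz,\qquad T<0,\quad z\ge0 .\tag{14}$$

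It has constant curvature $H^2-k^2$, and the brane $z=0$ is de Sitter space. Write $X=(x^i,z)$. The cone $|X|=|T|$ is the horizon of the brane observer at $X=0$.

In the frame $\Omega\partial_a$, the coefficients $\Gamma_{abc}=g(\nabla_ae_b,e_c)$ are the constants

$$\bar\Gamma_{abc}=g_{ab}\omega_c-\omega_bg_{ac},\qquad \omega_a=\partial_a\Omega=(-H,0,0,0,k).\tag{15}$$

For a tensor with the algebraic symmetries of the Weyl tensor, this gives

$$\begin{aligned}\bar\nabla^aW_{abcd}&=\Omega^5\partial^a(\Omega^{-4}W_{abcd}),\\ \sum\bar\nabla_eW_{abcd}&=\sum\big[\Omega^3\partial_e(\Omega^{-2}W_{abcd})-g_{ec}\omega^nW_{abnd}-g_{ed}\omega^nW_{abcn}\big].\end{aligned}\tag{16}$$

**First order.** Put $\varphi=\varphi_*+V'_*\Phi$, where $\bar\Box\Phi=1$ and $\partial_z\Phi=0$ on the brane. We look for $\Phi=c\ln|T|+\Phi_1(y)$ with $y=z/|T|$. In terms of

$$w=H+ky,\qquad J=w^{-3}\big[(1-y^2)\Phi_1'+cy\big],$$

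the equation becomes

$$(1-y^2)J'-3yJ=D(y),\qquad D=(1-y^2)w^{-5}-3cw^{-3}.\tag{17}$$

The solution that is regular at the horizon $y=1$ is

$$J=-(1+y)^{-3/2}\int_0^1t^{1/2}(1+y_t)^{1/2}D(y_t)\,dt,\qquad y_t=1+t(y-1).$$

It is smooth for all $y\ge0$. At $y=1$, Eq. (17) gives $w^3J=c$, so $\Phi_1$ is also smooth there.

The junction condition $J(0)=0$ requires $\int_0^1\sqrt{1-y^2}\,D\,dy=0$. The substitution $b=H\sqrt{1-y^2}/w$ turns this into $3H^2c=f$, with $f$ as in Eq. (4). On the brane we then have $p_I=0$ and

$$3Hp_0=-fV'_*,\qquad p_{00}=0,\qquad p_{ij}=-Hp_0\delta_{ij},\qquad p_{zz}=(1-f)V'_* .\tag{18}$$

**Second order.** We now solve Eq. (10) on $\bar g$, with $Y$ evaluated on the first order field and $V'$ replaced by $V'_*$. This $Y$ is traceless. It is the curl of the tensor $S_{ab}$ of Eq. (8) with $U$ replaced by $V_*'^2\Phi$. Commuting derivatives on a space of constant curvature therefore gives

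$$0=\bar\nabla^bY_{bcd}=\Omega^6\partial^b(\Omega^{-5}Y_{bcd}).$$

Take $W$ to be $O(3)$ invariant, so that it is determined by $\zeta=W_{0z0z}$. The components $(\beta0z)$ of the divergence equation read

$$d(\Omega^{-4}\zeta)=-2\Omega^{-5}(Y_{z0z}\,dT+Y_{00z}\,dz).$$

The right-hand side is closed by the preceding identity, and its coefficients are homogeneous of degree $-5$ in $(T,z)$. Hence a solution is

$$\zeta=\frac{TY_{z0z}+zY_{00z}}{2\Omega},\tag{19}$$

which is a smooth function of $y$.

The other components of Eq. (10) follow. The difference of the two sides of the divergence equation is traceless and $O(3)$ invariant, so it vanishes together with its $(\beta0z)$ components. The difference of the two sides of the cyclic equation has only the components $(0zj|\beta l)$ and $(\alpha jk|lm)$. These are determined by its trace, which is the divergence equation. The boundary condition (12) holds by $O(3)$ invariance.

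We call the fields $(W,p_a,p_{ab})$ just constructed the *slow-roll profile*. On the brane, Eqs. (9), (18) and (19) give

$$Y_{z0z}=\frac{\kappa^2}{12}(4f-3)V'_*p_0,\qquad \zeta=\frac{\kappa^2(4f-3)}{8f}p_0^2 .$$

Equivalently,

$$W_{z\mu z\nu}=\kappa^2\Big(\frac23-\frac1{2f}\Big)(\eta_\mu\eta_\nu)^{\rm TF}.\tag{20}$$

For $f=1/2$ this is the low energy value $\zeta=-\kappa^2\dot\eta^2/4$ found in Refs. [4,7].

**The effective equations.** Insert Eq. (20) into Eq. (13), and use $\eta^\mu\eta_\mu=-(fV'/3H)^2$ in the trace part. The result is

$$G_{\mu\nu}=\frac{\kappa^2}{2f}\Big(\eta_\mu\eta_\nu-\tfrac12h_{\mu\nu}\eta^\rho\eta_\rho\Big)-\kappa^2V_{\rm eff}h_{\mu\nu},\qquad \Box\eta=fV'.\tag{21}$$

The first equation is the Einstein equation of the action (3). The second differs from its scalar equation by $O(\epsilon^3)$. Comparing with Eq. (2), we find

$$\frac2\ell\chi_{\mu\nu}=\kappa^2\Big(1-\frac1{2f}\Big)(\eta_\mu\eta_\nu)^{\rm TF},\qquad \frac2\ell\,\mathcal C=-\Big(f-\frac12\Big)V'.\tag{22}$$

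The number $f$ is the mean of $b^2$ with respect to the measure $b\,db$ times an increasing weight. Hence $f>1/2$, and the dark components are nonzero whenever the field rolls. At low energy,

$$f=\frac12+\frac12H^2\ell^2\ln\frac1{H\ell}+O(H^2\ell^2),$$

so the single-brane action of Ref. [3] is recovered as $H\ell\to0$. A flat bulk, $H\ell=1$, gives $f=3/5$.

**Statement of the result.** Let $\Sigma$ be the half-ball $T=-1$, $|X|\le3$, $z\ge0$. *Admissible data* are smooth fields $(g,\varphi)$ near $\Sigma$ that satisfy Eqs. (5) and (6) to infinite order on $\Sigma$. This is the usual requirement of constraints and corner conditions. The Appendix constructs such data without symmetry.

Let $\varphi_*\in\mathcal I$ be the value of $\varphi$ at the centre of $\Sigma$. Let $\delta$ be the maximum on $\Sigma$ of all derivatives of order at most $s+2$ of $g-\bar g$ and $\varphi-\varphi_*$.

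> **Theorem.** Let $0<\gamma<1$. There are an integer $s$ and constants $\delta_0,C>0$, depending only on $\gamma,\kappa,\ell,V_1,V_2$ and the $M_j$, such that the following holds for all admissible data with $\delta+\epsilon\le\delta_0$.
>
> **(i)** The data have a smooth development. It contains a brane geodesic $\mathcal O$ starting at the centre of $\Sigma$, together with its causal past to the future of $\Sigma$, for as long as $\eta\in\mathcal I$ on $\mathcal O$. It is foliated by spacelike half-balls $\Sigma_N$ that reach beyond the horizon, where $N$ counts e-folds along $\mathcal O$.
>
> **(ii)** Put $r=(\delta+\epsilon)e^{-\gamma N}+\epsilon^3$. There is an orthonormal frame, with $e_0$ geodesic on the brane, in which $|W_{abcd}|\le C(r+\epsilon^2)$ and $|p_a|\le C(r+\epsilon)$ on $\Sigma_N$.
>
> **(iii)** On the brane part of $\Sigma_N$, Eqs. (21) and (22) hold with errors at most $Cr$. With a dot denoting $e_0$, and $\mathcal H$ the expansion rate of the brane geodesics,
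> $$|3H\dot\eta+fV'|+|\eta_i|\le Cr,\qquad |\mathcal H-H(\eta)|+|\dot{\mathcal H}|\le C(r+\epsilon^2).\tag{23}$$

By Eq. (23), $\eta$ moves by $O(\epsilon)$ per e-fold after a transient. Crossing an interval of length $1/\epsilon$ therefore takes at least of order $\epsilon^{-2}$ e-folds.

Let $\eta_{\rm sr}$ solve $d\eta_{\rm sr}/dN=-fV'/(3H^2)$ with initial value $\varphi_*$. The right-hand side has Lipschitz constant $O(\epsilon^2)$. Gronwall's inequality and Eq. (23) then give

$$|\eta-\eta_{\rm sr}|\le C(\delta+\epsilon)e^{C\epsilon^2N}$$

along $\mathcal O$, while both fields lie in $\mathcal I$. The effective theory thus follows a field excursion of size $1/\epsilon$ with an error $O(\delta+\epsilon)$.

## 4. Decay of KK Corrections

We cut the evolution into steps of about $L$ e-folds, where $L$ is large and will be fixed in Section 5. In each step we compare the solution with the profile whose $\varphi_*$ is the central value at the start of that step.

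Constants $C$ are independent of $L$, and constants $C_L$ may depend on it. Both are uniform for $\varphi_*\in\mathcal I$. Fix $\gamma'$ with $\gamma<\gamma'<1$.

### 4.1 Gauge and error terms

Start from a slice $T=-1$ with coordinates $X$ and a frame whose $e_z$ is normal to the brane. Extend them by the ordinary differential equations

$$\nabla_0e_0=-ke_z,\qquad \nabla_0e_z=-ke_0,\qquad \nabla_0e_i=0,\qquad e_0=\Omega\,\partial_T .\tag{24}$$

The first three say $\Gamma_{0bc}=\bar\Gamma_{0bc}$ and do not involve $H$. By Eq. (6), a brane geodesic with a parallel frame and with $e_z$ normal solves them. So the brane stays at $z=0$ and $e_z$ stays normal to it. Write

$$e_I=\Omega\,(E_I{}^J\partial_J+\theta_I\partial_T),\qquad \Gamma_{Icd}=\bar\Gamma_{Icd}+A_{Icd}.$$

On the brane $E_i{}^z=0$. We normalize the initial coordinates so that $E=1$ at the centre of the initial slice.

The curvature component $R_{0Icd}$ and the commutator $[e_0,e_I]$ give the exact transport equations

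$$\begin{aligned}(e_0+H)A_{IJK}&=F_{IJK},\\ (e_0+2H)A_{I0J}&=-kA_{IzJ}+F_{I0J},\\ e_0E_I{}^J&=-A_{I0}{}^KE_K{}^J,\\ (e_0+H)\theta_I&=k(E_I{}^z-\delta_I^z)-A_{I0}{}^K\theta_K,\end{aligned}\tag{25}$$

where $F_{Icd}=-(R-\bar R)_{0Icd}-A_{I0}{}^JA_{Jcd}$.

Put $\tau=-\ln|T|$. We work in the region

$$0\le\tau\le L,\qquad z\ge0,\qquad |X|\le\min\{3|T|,\ (1+3|T|)/2\}.$$

In units of $|T|$ its radius is 2 at $\tau=0$ and 3 for $\tau\ge\ln3$. Its lateral boundary moves inward with speed at least $3/2$, so it is spacelike for metrics near $\bar g$. On each slice we use the scale invariant norms

$$\|v\|_m^2=\sum_{|\mathbf n|\le m}|T|^{2|\mathbf n|-4}\int|\partial_X^{\mathbf n}v|^2\,d^4X .$$

We will have $s\ge8$, so $\|\cdot\|_s$ controls products and low derivatives pointwise.

Let $u$ be the difference between $(W,p_a,\tilde p_{ab})$ and the slow-roll profile. It satisfies the boundary conditions (12). Suppose that a smooth solution exists for $0\le\tau\le\tau_1\le L$, and define

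$$\Delta=\sup_{\tau\le\tau_1}\big(\|u\|_s+\|A\|_s+\|E-1\|_s+\|\theta\|_s\big),\qquad \mathcal E=(\Delta+\epsilon)(\Delta+\epsilon^2).$$

Throughout this section $\Delta+\epsilon$ is small, depending on $L$. Integrating $d\varphi$ from the centre of the initial slice gives $\|\varphi-\varphi_*\|_s\le C_L(\Delta+\epsilon)$.

Let $\mathcal Lu=0$ denote the homogeneous linearization of Eqs. (10) and (11) about $\bar g$ and a constant field. In it we set $V'=V''=0$, so the Weyl and scalar parts decouple. Let $\mathcal L_e$ be the same operator with $\Omega\partial_a$ replaced by $e_a$. Subtracting the equations of the profile from the exact equations gives

$$\mathcal L_eu=Q,\qquad \|Q\|_s+\|\mathcal Lu\|_0\le C_L\mathcal E .\tag{26}$$

To check the bound, we list the terms of $Q$ with their sizes.

- $A$ times $u$, and $A$, $E-1$ or $\theta$ times the profile or its derivatives: $\Delta(\Delta+\epsilon)$.
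- The difference between $Y$ and its profile value: $\Delta(\Delta+\epsilon)+\epsilon^3(\Delta+\epsilon)$.
- $(R-\bar R)\,p$: $(\Delta+\epsilon^2)(\Delta+\epsilon)$.
- $V''p$ and $V'-V'_*$: $\epsilon^2(\Delta+\epsilon)$.

The difference $(\mathcal L-\mathcal L_e)u$ is $O(\Delta^2)$ in $\|\cdot\|_0$.

Each of $p_a$, $\tilde p_{ab}$ with $b$ fixed, and $W_{abcd}$ with $c,d$ fixed, is a one-form or a two-form. Equation (26) specifies its curl and its divergence, as in Maxwell's equations. We can therefore solve for either the time derivative or the normal derivative:

$$e_0u+M^Ie_Iu=Mu+Q_1,\qquad e_zu=B^\mu e_\mu u+Bu+Q_2 .\tag{27}$$

Here $Q_1,Q_2$ are linear combinations of components of $Q$, and all matrices are constant. The $M^I$ are symmetric and give propagation speeds at most 1.

The flux $u^{\sf T}M^zu$ is a sum of products of a normal and a tangential component of the same form. By Eq. (12), each form has either no normal part or no tangential part on the brane. Hence **the flux through the brane vanishes**.

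Choose an integer $c_0\ge\|M\|/H$ for all $\varphi_*\in\mathcal I$, and set $s=c_0+8$.

### 4.2 High derivatives

**Lemma 1.** For $\tau\le\tau_1$,

$$\begin{aligned}\|u(\tau)\|_0&\le Ce^{(c_0+2)\tau}\|u(0)\|_0+C_L\mathcal E,\\ \|u(\tau)\|_s&\le Ce^{-\tau}\|u(0)\|_s+C\sup_{\tau'\le\tau}e^{-(\tau-\tau')}\|u(\tau')\|_0+C_L\mathcal E .\end{aligned}\tag{28}$$

*Proof.* Dividing the first of Eqs. (27) by $\Omega$ gives

$$(1+\theta_IM^I)\,\partial_Tu+E_I{}^JM^I\partial_Ju=\Omega^{-1}(Mu+Q_1).\tag{29}$$

We have $\|\Omega^{-1}M\|\le c_0/|T|$. There is no flux through the brane, since $E_i{}^z=0$ there, and the lateral flux is outgoing. The $L^2$ energy estimate gives the first inequality.

Equations (25) and (29) express time derivatives through spatial ones. By induction, a scaled derivative of $u$ of total order $m\le s$ is bounded in $\|\cdot\|_0$ by $C\|u\|_m+C_L\mathcal E$. In the same way, scaled derivatives up to order $s$ of $A,E-1,\theta$ are bounded by $C_L(\Delta+\epsilon^2)$, and those of $Q$ by $C_L\mathcal E$.

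Now apply to Eq. (29) all derivatives $\partial^{\mathbf n}$ of order $s$ in $T$ and $x^i$. They preserve the boundary conditions. Define

$$\mathcal N^2=|T|^{2s-4}\sum_{\mathbf n}\int(\partial^{\mathbf n}u)^{\sf T}(1+\theta_IM^I)\,\partial^{\mathbf n}u\;d^4X .$$

Commutators with $\Omega^{-1}M$ contain at most $s-1$ derivatives of $u$. Commutators with $E$ and $\theta$ are bounded by $C_L\mathcal E$, by the Sobolev product inequality. Therefore

$$\frac{d\mathcal N}{d\tau}\le-(s-2-c_0)\,\mathcal N+C\|u\|_{s-1}+C_L\mathcal E .$$

The second of Eqs. (27) removes $z$ derivatives one at a time, which gives

$$\|u\|_s\le C\mathcal N+C\|u\|_{s-1}+C_L\mathcal E .$$

Use the interpolation inequality $\|u\|_{s-1}\le\vartheta\|u\|_s+C_\vartheta\|u\|_0$ with $\vartheta$ small. Since $s-2-c_0=6$, we obtain

$$\frac{d\mathcal N}{d\tau}\le-2\mathcal N+C\|u\|_0+C_L\mathcal E,\qquad \|u\|_s\le C\mathcal N+C\|u\|_0+C_L\mathcal E .$$

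Integration gives the second inequality. ∎

### 4.3 Absence of slowly decaying modes

**Lemma 2.** Let $u$ solve $\mathcal Lu=0$ with the boundary conditions (12) in the half-cone $|X|\le3|T|$, $T\le-1$. If $\|u\|_s\le C|T|^{\gamma'}$, then $u=0$.

*Proof.* **Reduction to homogeneous solutions.** The derivatives $\partial_i$ commute with $\mathcal L$ and with the boundary conditions. Apply the $L^2$ estimate to an $x$ derivative of order $m=c_0+3$, starting at a time $T_0<T$:

$$\|\partial_x^mu(T)\|_{L^2}\le\Big|\frac{T_0}T\Big|^{c_0}\|\partial_x^mu(T_0)\|_{L^2}\le C|T|^{-c_0}|T_0|^{\gamma'-1}.$$

Letting $T_0\to-\infty$ shows that $u$ is a polynomial in $x$ of degree less than $m$. If $u\ne0$, one of its $x$ derivatives is a nonzero solution that is independent of $x$. This solution is of class $C^2$ and is bounded pointwise by $C|T|^{\gamma'}$. It suffices to exclude such solutions.

**Scalar part.** The linearized Eq. (11) gives $p_a=\Omega\partial_a\psi$ for a function $\psi$. The derivatives $\partial_i\psi$ are constants, and they vanish because $\gamma'<1$. So $\psi(T,z)$ satisfies

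$$\Omega\,\partial^\alpha\partial_\alpha\psi=3\omega^\alpha\partial_\alpha\psi,\qquad \partial_z\psi|_{z=0}=0,\qquad |\partial\psi|\le C|T|^{\gamma'-1}.\tag{30}$$

Put $\xi_\pm=(\partial_T\pm\partial_z)\psi$ and $H_\pm=(H\pm k)/2$. Then

$$(\partial_T\mp\partial_z)\xi_\pm=-\frac3\Omega(H_+\xi_++H_-\xi_-).$$

If $H_-<0$, this implies

$$(\partial_T-\partial_z)(H_+\Omega^{-3}\xi_+^2)+(\partial_T+\partial_z)(|H_-|\Omega^{-3}\xi_-^2)=0 .$$

If $H_-\ge0$, choose an even integer $n$ with $n(1-\gamma')>1$. Since $t\mapsto t^{n-1}$ is odd and increasing,

$$(\partial_T-\partial_z)(H_+^{n-1}\xi_+^n)+(\partial_T+\partial_z)(H_-^{n-1}\xi_-^n)\le0 .$$

In either case, integrate the sum of the two densities over $0\le z\le3|T|$. On the brane $\xi_+=\xi_-$ and $|H_-|<H_+$, so both ends of the interval lose flux. The integral is therefore nonincreasing in $T$.

By Eq. (30) the integral tends to zero as $T\to-\infty$, so it vanishes identically. Thus $\xi_+=0$, and $\xi_-=0$ if $H_-\ne0$. If $H_-=0$, then $\xi_-$ is constant along outgoing rays and zero on the brane, so it vanishes too. Hence $p_a=0$ and $p_{ab}=0$.

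**Weyl part.** Both expressions in Eq. (16) vanish. The divergence equation with $b\in\{0,z\}$ says that $\Omega^{-4}W_{0zcd}$ is constant. The growth bound then forces $W_{0zcd}=0$.

Next fix $j,k,l$ and put $b_\beta=\Omega^{-2}W_{jk\beta l}$. The component $(\alpha jk|\beta l)$ of the cyclic equation is

$$\Omega\,\partial_\alpha b_\beta=g_{\alpha\beta}\,\omega^\lambda b_\lambda .$$

Symmetry of second derivatives shows that $\omega^\lambda b_\lambda/\Omega$ is constant, so $b_\beta$ is affine. It decays as $T\to-\infty$, and so it is zero.

The remaining components are $Z_{\alpha\beta}=\Omega^{-2}W_{\alpha i\beta j}$ and $W_{jklm}$. We suppress the indices $i,j$ on $Z$. Because $W_{0zcd}=0$, $Z$ is symmetric in $\alpha\beta$, and symmetric and traceless in $ij$. Put $P=Z^\alpha{}_\alpha$. The purely spatial components $W_{jklm}$ are determined by their 3-dimensional trace, which is $-\Omega^2P$.

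The trace of the component $(\alpha jk|lm)$ of the cyclic equation, and its component $(\alpha\lambda j|\beta l)$, give respectively

$$\omega^\beta Z_{\alpha\beta}=\Omega\,\partial_\alpha P,$$

$$\Omega(\partial_\alpha Z_{\lambda\beta}-\partial_\lambda Z_{\alpha\beta})=g_{\alpha\beta}\,\omega^{\beta'}Z_{\lambda\beta'}-g_{\lambda\beta}\,\omega^{\beta'}Z_{\alpha\beta'} .$$

Together these say that the symmetric tensor $Z_{\alpha\beta}+g_{\alpha\beta}P$ has no curl. So it equals $\partial_\alpha\partial_\beta\psi$ for some function $\psi$.

This Hessian is $O(|T|^{\gamma'-2})$. Hence $\partial\psi$ has a limit as $T\to-\infty$, and we may subtract a linear function to arrange $|\partial\psi|\le C|T|^{\gamma'-1}$. Taking the trace, and contracting with $\omega^\beta$, we find

$$\partial^\alpha\partial_\alpha\psi=3P,\qquad \partial_\alpha(\omega^\beta\partial_\beta\psi-\Omega P)=0 .$$

The last bracket decays, so it is zero. On the brane, Eq. (12) gives $Z_{0z}=0$. There $\partial_z\psi$ is constant, and hence zero.

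So $\psi$ solves Eq. (30) and is constant. It follows that $P=0$, $Z=0$ and $W=0$. ∎

The restriction $\gamma'<1$ is sharp. A constant comoving gradient, $p_i\propto\Omega$, solves the linear problem and decays exactly as $e^{-\tau}$.

### 4.4 The decay estimate

**Lemma 3.** For $\tau\le\tau_1$,

$$\|u(\tau)\|_s\le Ce^{-\gamma'\tau}\|u(0)\|_s+C_L\mathcal E .\tag{31}$$

*Proof.* We first claim that for every $\vartheta>0$ there are $L_1$ and $C_1$ with the following property. Every smooth $u$ on the half-cone that obeys Eq. (12) satisfies

$$\|u(\tau)\|_0\le\vartheta\sup_{\tau-L_1\le\tau'\le\tau}e^{\gamma'(\tau'-\tau)}\|u(\tau')\|_s+C_1\sup_{\tau-L_1\le\tau'\le\tau}\|\mathcal Lu(\tau')\|_0 .\tag{32}$$

By scale invariance we may take $\tau=0$. If the claim fails, there are parameters $H_n$ and fields $u_n$ on $-n\le\tau'\le0$ with

$$\|u_n(0)\|_0=1,\qquad \|u_n(\tau')\|_s\le\vartheta^{-1}e^{-\gamma'\tau'},\qquad \|\mathcal Lu_n\|_0\le1/n .$$

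The evolution equation bounds $\partial_Tu_n$ in $L^2$, locally uniformly in time. By the theorems of Rellich and Ascoli, a subsequence converges in $H^{s-1}$, locally uniformly in time. We may also assume that $H_n$ converges. The limit satisfies the hypotheses of Lemma 2 and has $\|u(0)\|_0=1$. This contradiction proves the claim.

Now let $\mathcal M=\sup_{\tau\le\tau_1}e^{\gamma'\tau}\|u(\tau)\|_s$. For $\tau\ge L_1+\ln3$ we bound $\|u\|_0$ by Eqs. (32) and (26). For earlier times we use the first inequality of Lemma 1. The second inequality of Lemma 1 then gives

$$\mathcal M\le C\vartheta\mathcal M+C(L_1)\|u(0)\|_s+C_L\mathcal E,$$

where $C$ does not depend on $\vartheta$ or $L$. Choose $\vartheta=1/(2C)$. This fixes $L_1$ independently of $L$ and proves the lemma. ∎

## 5. Nonlinear Evolution

**The frame.** Restricting a function from a slice $\tau'$ to the smaller ball at a later time $\tau$ increases $\|\cdot\|_s$ by at most a factor $C$. If the function vanishes at the centre, the factor is $Ce^{-(\tau-\tau')}$. Indeed, derivatives of order $j\le s-3$ are bounded pointwise and scale as $e^{-j(\tau-\tau')}$. Higher derivatives scale in $L^2$ as $e^{-(j-2)(\tau-\tau')}$.

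An equation $(e_0+mH)v=F$ is equivalent to $\partial_T(\Omega^{-m}v)=\Omega^{-m-1}F$. Since $\Omega/|T|$ is smooth and positive, integration at fixed $X$ gives

$$\|v(\tau)\|_s\le Ce^{-m\tau}\|v(0)\|_s+C\int_0^\tau e^{-m(\tau-\tau')}\|F(\tau')\|_s\,d\tau' .$$

For $v=E-1$ we have $m=0$, but the first term still gains a factor $e^{-\tau}$, because $v(0)$ vanishes at the centre.

Write $\mathsf a=\|u\|_s$, $\mathsf b=\|A\|_s$ and $\mathsf c=\|E-1\|_s+\|\theta\|_s$. By Eq. (8), the source $F_{Icd}$ is bounded by $C\mathsf a+C_L(\Delta+\epsilon)^2$. Integrating Eqs. (25) in the order written and using Lemma 3, we obtain

$$\begin{aligned}\mathsf a(\tau)&\le Ce^{-\gamma'\tau}\mathsf a(0)+C_L\mathcal E,\\ \mathsf b(\tau)&\le Ce^{-\gamma'\tau}(\mathsf a+\mathsf b)(0)+C_L(\Delta+\epsilon)^2,\\ \mathsf c(\tau)&\le Ce^{-\gamma'\tau}\mathsf c(0)+C(\mathsf a+\mathsf b)(0)+C_L(\Delta+\epsilon)^2 .\end{aligned}\tag{33}$$

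**Completing one step.** Equation (33) implies $\Delta\le C(\mathsf a+\mathsf b+\mathsf c)(0)+C_L(\Delta+\epsilon)^2$. If the initial size and $\epsilon$ are small, continuity in $\tau_1$ gives

$$\Delta\le C(\mathsf a+\mathsf b+\mathsf c)(0)+C_L\epsilon^2\tag{34}$$

for as long as the solution exists. In particular the frame stays nondegenerate.

At orders higher than $s$, Moser's inequalities make the same energy and transport estimates linear in the highest norm. All derivatives therefore stay bounded. A solution on $\tau<\tau_1$ extends smoothly to $\tau=\tau_1$, and the Appendix continues it further. A maximal solution thus reaches $\tau=L$.

**Starting the next step.** On the slice $\tau=L$, let $\hat\varphi_*$ and $E_c$ be the central values of $\varphi$ and $E$, and put $\hat H=H(\hat\varphi_*)$. Keep the frame, set $\hat T=-1$, and define

$$\hat X^K=e^L\,\frac{\hat H}H\,X^J(E_c^{-1})_J{}^K .$$

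This change preserves the brane. The half-ball $|\hat X|\le2$ lies inside the old slice, whose scaled radius is 3. The tilt $\theta_I$ is unchanged, and

$$\hat E=\frac{H+ke^Lz}{H+ke^Lz/(E_c)_z{}^z}\;E\,E_c^{-1}.$$

So $\hat E=1$ at the centre, and $\|\hat E-1\|_s\le C\|E-1\|_s$.

We have $|\hat H-H|\le C_L\epsilon(\Delta+\epsilon)$, which bounds the change in $\bar\Gamma$. The profile changes by at most $C_L[\epsilon\Delta+\epsilon^2(\Delta+\epsilon)]\le C_L\mathcal E$. Hence Eq. (33) at $\tau=L$ also holds for the initial norms of the next step, with new constants.

For the first step, choose a frame on $\Sigma$ by orthonormalizing the background frame, beginning with $e_z\propto\nabla z$. Then make the same change of coordinates with $L=0$. The initial norms are $O(\delta+\epsilon)$.

**Iteration.** Let $d_n$ be the value of $\mathsf a+\mathsf b+e^{-L}\mathsf c$ at the start of step $n$. Equations (33) and (34) give

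$$d_{n+1}\le Ce^{-\gamma'L}d_n+C_L(d_n+\epsilon)^2 .$$

Fix $L$ so large that $Ce^{-\gamma'L}\le\frac12e^{-\gamma L}$, and then take $\delta_0$ small. From here on, constants may depend on this $L$. By induction,

$$d_{n+1}\le e^{-\gamma L}d_n+C\epsilon^2,\qquad d_n\le C\big[(\delta+\epsilon)e^{-\gamma nL}+\epsilon^2\big].\tag{35}$$

The smallness assumption is reproduced at every step. The construction therefore continues as long as the central value of $\varphi$ lies in $\mathcal I$.

The geodesic $\mathcal O$ is the line $X=0$. Since the lateral boundaries are spacelike, the region constructed contains the causal past of $\mathcal O$. This proves (i).

By Eqs. (34) and (35), the error in step $n$ satisfies $\mathcal E\le C[(\delta+\epsilon)e^{-\gamma nL}+\epsilon^3]$. The first line of Eq. (33) gives $\mathsf a_{n+1}\le\frac12e^{-\gamma L}\mathsf a_n+C\mathcal E$. Summing this recursion, and now letting $\tau$ be the total time elapsed, we obtain

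$$\|u(\tau)\|_s\le C\big[(\delta+\epsilon)e^{-\gamma\tau}+\epsilon^3\big].\tag{36}$$

The expansion rate on the brane is $\mathcal H=H+A_{i0i}/3$, and $e_0\tau=H$ on $\mathcal O$. The number of e-folds therefore obeys $N\le(1+C\epsilon^2)\tau+C$. Running the argument with a slightly larger $\gamma$, we may replace $\tau$ by $N$ in Eqs. (35) and (36). Thus $u=O(r)$, which proves (ii).

On the brane, $W$, $p_a$ and $p_{ab}$ now equal their profile values (18) and (20) up to $O(r)$. Replacing $\varphi_*$ by the local value $\eta$ in these formulas costs $O(\epsilon^2(\Delta+\epsilon))$, which is $O(r)$. The exact equations (13), together with $\Box\eta=h^{\mu\nu}p_{\mu\nu}$, then give Eqs. (21), (22) and the first bound in Eq. (23). The bounds on $\mathcal H$ and $\dot{\mathcal H}$ follow from Eqs. (25) and (35). This proves (iii) and completes the proof of the theorem. ∎

## 6. Conclusion

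We have obtained the effective action (3) for the bulk inflaton at arbitrary energy. We proved that every 5-dimensional solution constructed from nearby data, with no symmetry, approaches its slow-roll solution and follows it throughout the slow-roll epoch. The field equations hold up to a decaying transient and an error $O(\epsilon^3)$. This accuracy resolves the kinetic energy of the inflaton and the dark radiation, both of which are of order $\epsilon^2$.

The dark components need not be removed by sending a second brane to infinity or by choosing integration constants. Their free parts decay, and what remains is the local expression (22). At low energy this remainder contains $H^2\ell^2\ln(1/H\ell)$, which no finite order of a local gradient expansion produces.

The result has limits. The action is established as a description of the classical slow-roll attractor. Its overall normalization is conventional, and we make no claim that it governs sub-horizon quantum fluctuations. The constants in the theorem are not uniform as $V_1\to0$, so reheating is not covered. Brane matter, and a second brane inside the initial patch, are also excluded.

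## Appendix: Local Existence and Initial Data

**Local existence.** We adapt the wave gauge argument for reflecting and umbilic boundaries [15]. It rests on the standard local theorem for systems

$$g^{AB}(x,v)\,\partial_A\partial_Bv=F(x,v,\partial v)$$

with a timelike boundary, on which each component obeys a homogeneous Dirichlet condition or a homogeneous Neumann condition along the normal. Smooth compatible data give a smooth local solution, with finite speed of propagation.

Let $(g^\circ,\varphi^\circ)$ be admissible data, and choose coordinates with $g^\circ_{z\mu}=0$ on the brane. Define

$$\mathcal G^A=g^{BC}\big(\Gamma^A_{BC}(g)-\Gamma^A_{BC}(g^\circ)\big).$$

Replace $R_{AB}$ in Eq. (5) by $R_{AB}-\nabla_{(A}\mathcal G_{B)}$. This gives a wave system of the above form. On the brane impose

$$g_{z\mu}=0,\qquad \partial_zg_{\mu\nu}=-2k\sqrt{g_{zz}}\,g_{\mu\nu},\qquad \mathcal G^z=0,\qquad \partial_z\varphi=0 .$$

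Given the first two conditions, the third expresses $\partial_zg_{zz}$ as a function of $x$ and $g$. So every component other than $g_{z\mu}$ obeys a condition $\partial_zv=\beta(x,v)$. Near the brane, the substitution $v\to v-z\beta(x,v)$ makes these conditions homogeneous and preserves the form of the system. The compatibility conditions hold because $(g^\circ,\varphi^\circ)$ is a formal solution. We obtain a smooth solution with the prescribed Taylor series.

The Bianchi identity and the scalar equation imply $\Box_g\mathcal G_A+R_A{}^B\mathcal G_B=0$, with vanishing initial data. On the brane, $\mathcal G_z=0$ and the Codazzi equation gives $R_{z\mu}=0$. The $(z\mu)$ component of the reduced equation then reads $\nabla_z\mathcal G_\mu+\nabla_\mu\mathcal G_z=0$, which is a homogeneous Robin condition. Hence $\mathcal G=0$ in the domain of dependence, and Eqs. (5) and (6) hold there.

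**Data without symmetry.** Let $V=\mathcal V(\epsilon\varphi)$ with $\mathcal V$ analytic. Choose analytic $h_{\mu\nu}$ and $\eta$ near $T=-1$, close to their de Sitter values on a complex neighbourhood that is wide in $x$. Require them to satisfy the first of Eqs. (13). This equation can be solved for the conformal factor of $h$ by the Cauchy–Kovalevskaya theorem, so the conformal class of $h$ and the field $\eta$ are free.

That equation is the Hamiltonian constraint for evolution off the brane, and the momentum constraint follows from Eq. (6). The Cauchy–Kovalevskaya theorem therefore gives a bulk solution in a layer $0\le z\le z_0$, with $z_0$ uniform for small amplitude and small $\epsilon$.

On the slice $T=-1$, the constraints for time evolution are evolution equations in $z$. They determine three things:

- the second $z$ derivative of the volume element of the sections of constant $z$;
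- the first $z$ derivative of the mixed components of the extrinsic curvature of the slice;
- the first $z$ derivative of its tangential trace.

All other data are free. Cut off the free data smoothly to their background values inside the layer. Then integrate the constraints by the abstract Cauchy–Kovalevskaya theorem [16], which requires analyticity only in $x$. Each application advances $z$ by a fixed amount and uses up a fixed amount of the complex width. For a large enough width and a small enough amplitude, the solution reaches $z=3$.

Finally, extend the lapse and shift with the same cutoff. The time evolution equations then determine the Taylor series in $T$. Near the brane it agrees with the solution in the layer. The data are therefore admissible, and $\delta$ is bounded by a constant times the sum of the amplitude and $\epsilon$.

## References

[1] L. Randall and R. Sundrum, Phys. Rev. Lett. **83**, 3370 (1999); **83**, 4690 (1999).

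[2] S. Kobayashi, K. Koyama and J. Soda, Phys. Lett. B **501**, 157 (2001); Y. Himemoto and M. Sasaki, Phys. Rev. D **63**, 044015 (2001).

[3] J. Soda and S. Kanno, "Inflationary braneworld driven by bulk scalar field," in *Frontier in Astroparticle Physics and Cosmology* (Universal Academy Press, 2004).

[4] S. Kanno and J. Soda, arXiv:hep-th/0303203.

[5] Y. Himemoto, T. Tanaka and M. Sasaki, arXiv:gr-qc/0112027.

[6] D. Langlois and M. Sasaki, arXiv:hep-th/0302069. The function $f_1$ in their Eq. (3.21) equals $2f$.

[7] M. Minamitsuji, Y. Himemoto and M. Sasaki, arXiv:gr-qc/0303108.

[8] K. Koyama and K. Takahashi, Phys. Rev. D **67**, 103503 (2003).

[9] J. E. Lidsey and D. Seery, arXiv:hep-th/0509176.

[10] H. Friedrich, Commun. Math. Phys. **107**, 587 (1986); H. Friedrich and G. Nagy, Commun. Math. Phys. **201**, 619 (1999).

[11] H. Ringström, Invent. Math. **173**, 123 (2008).

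[12] M. Dafermos and I. Rodnianski, Commun. Pure Appl. Math. **62**, 859 (2009); C. M. Warnick, Commun. Math. Phys. **333**, 959 (2015).

[13] L. Simon, Calc. Var. Partial Differential Equations **5**, 391 (1997).

[14] K. Maeda and D. Wands, Phys. Rev. D **62**, 124009 (2000).

[15] B. Szilágyi and J. Winicour, arXiv:gr-qc/0205044; G. Fournodavlos and J. Smulevici, arXiv:2104.08851.

[16] T. Nishida, J. Differential Geom. **12**, 629 (1977).
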